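\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb R}
\def\al{\alpha}
\def\D{\mathscr D}
\def\Sp{\mathcal S}
\def\Ps{\mathcal P}
\def\M{\mathcal M}
\def\K{\mathcal K}
\def\A{\mathcal A}
\def\B{\mathcal B}

\begin{document}

\title[Sharp bump conditions for Riesz potentials]{Sharp bump conditions for Riesz potentials on the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which separated Orlicz bump conditions of logarithmic type imply two weight, weak and strong $(p,p)$ inequalities for the Riesz potential $I_\al$. The answer shows that two conjectures of Cruz-Uribe and Moen, which are true when $p<q$, are false when $p=q$. A single bump $\Phi$ gives the weak type inequality if and only if $\int^\infty\Phi(t)^{-1/p}\,dt<\infty$. The critical power of the logarithm is therefore $p$; the conjectured value was $p-1$ and the known upper bound was $2p-1$. Separated log bumps with exponents $p-1+\delta_1$ and $p'-1+\delta_2$ give the strong type inequality if and only if $\delta_1\delta_2>1$. We also show that the known mixed $A_p$-$A_\infty$ estimates on the diagonal are sharp, and that the fractional Muckenhoupt-Wheeden theorem fails there. The proofs use a corona decomposition that tracks the depth of each weight in a sparse family, and weights built on Cantor sets.
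\end{abstract}

\maketitle

\section{Introduction}

Let $0<\al<n$, and let
\[ I_\al f(x)=\int_{\R^n}\frac{f(y)}{|x-y|^{n-\al}}\,dy \]
be the Riesz potential, or fractional integral, of order $\al$. Given a pair of weights $(u,\sigma)$ and $1<p\le q<\infty$, consider the inequalities
\begin{gather}
\|I_\al(f\sigma)\|_{L^{q,\infty}(u)}\le C\|f\|_{L^p(\sigma)},\label{weak}\\
\|I_\al(f\sigma)\|_{L^{q}(u)}\le C\|f\|_{L^p(\sigma)}.\label{strong}
\end{gather}
Our subject is the diagonal case $p=q$, where the theory has been expected to follow that of singular integrals. We show that it does not, and we find the conditions that replace the expected ones.

Sawyer \cite{S1,S2} characterized \eqref{weak} and \eqref{strong} by testing conditions, in which $I_\al$ itself appears. Bump conditions are sufficient conditions that refer only to the size of the weights. Recall that a Young function is a continuous, convex, strictly increasing function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$ and $\Phi(t)/t\to\infty$. For a cube $Q$ put
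\[ \|f\|_{\Phi,Q}=\inf\Big\{\lambda>0:\frac1{|Q|}\int_Q\Phi(|f|/\lambda)\,dx\le1\Big\}, \]
and write $\|f\|_{p,Q}$ if $\Phi(t)=t^p$. The complementary function is denoted by $\bar\Phi$, and $\Phi\in B_p$ means that $\int^\infty\Phi(t)t^{-p-1}\,dt<\infty$. The starting point is a theorem of P\'erez \cite{P}.

\begin{theorem}\label{thm:perez}
Let $1<p\le q<\infty$, $\bar\Phi\in B_{q'}$ and $\bar\Psi\in B_p$. Then \eqref{strong} holds whenever
\[ \sup_Q|Q|^{\frac\al n+\frac1q-\frac1p}\|u^{\frac1q}\|_{\Phi,Q}\|\sigma^{\frac1{p'}}\|_{\Psi,Q}<\infty. \]
\end{theorem}

Cruz-Uribe and Moen proposed that the two bumps can be separated \cite[Conjectures 1.8 and 1.13]{CM1}. The weak type half of their conjecture goes back to \cite{CMP}. Define
\begin{align*}
K_1&=\sup_Q|Q|^{\frac\al n+\frac1q-\frac1p}\|u^{\frac1q}\|_{\Phi,Q}\|\sigma^{\frac1{p'}}\|_{p',Q},\\
K_2&=\sup_Q|Q|^{\frac\al n+\frac1q-\frac1p}\|u^{\frac1q}\|_{q,Q}\|\sigma^{\frac1{p'}}\|_{\Psi,Q},
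\end{align*}
and $K=\max(K_1,K_2)$.

\begin{conjecture}\label{conj}
Let $1<p\le q<\infty$, $\bar\Phi\in B_{q'}$ and $\bar\Psi\in B_p$. Then $K_1<\infty$ implies \eqref{weak}, and $K<\infty$ implies \eqref{strong}.
\end{conjecture}

The model case is that of the log bumps
\begin{equation}\label{logbumps}
\Phi(t)=t^q\log(e+t)^{q-1+\delta_1},\qquad \Psi(t)=t^{p'}\log(e+t)^{p'-1+\delta_2},
\end{equation}
where $\delta_1,\delta_2>0$. In \cite{CM1} the conjecture was proved for these and for some loglog bumps, in a range of exponents that excludes $p=q$. The same authors then proved it for all $p<q$, and with smaller bumps \cite[Theorems 3.5 and 3.6]{CM2}. They restated the diagonal case as \cite[Conjectures 3.8 and 3.9]{CM2}.

For $p=q$ the best result we know of is that the weak type inequality holds for $\Phi(t)=t^p\log(e+t)^{2p-1+\delta}$ \cite[Theorem 9.42]{CMP}; see \cite{BMOPR} for a recent account. There has been good evidence for the conjectured exponent $p-1+\delta$. It is the right one for singular integrals \cite{CP,CRV}, and Zhou \cite{Z} has recently proved the separated bump conjecture for these operators in $L^2$. Moreover, Bortz, Moen, Olivo, P\'erez and Rela \cite{BMOPR} have reached this exponent for the two weight $(p,p)$ Sobolev inequality.

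\medskip

From now on $q=p$. By a \emph{profile} we mean a non-decreasing function $\phi:[0,\infty)\to[1,\infty)$ such that $\phi(2t)\le C\phi(t)$ for all $t$. A Young function $\Phi$ is a \emph{$p$-bump with profile $\phi$} if
\[ \Phi(t)\simeq t^p\phi(\log t)^p,\qquad t\ge1. \]
This class contains $t^p$, the log bumps, and all bumps formed from iterated logarithms. Given two profiles $\phi$ and $\psi$, let
\[ F(\lambda)=|\{t\geq 0:\phi(t)\le\lambda\}|,\qquad G(\lambda)=|\{t\geq 0:\psi(t)\le\lambda\}|, \]
and $H=\min(F,G)$. These functions may take the value $\infty$. Our main result is the following characterization.

\begin{theorem}\label{thm:main}
Given $0<\al<n$ and $1<p=q<\infty$, let $\Phi$ be a $p$-bump with profile $\phi$ and let $\Psi$ be a $p'$-bump with profile $\psi$.
\begin{enumerate}
\item Inequality \eqref{weak} holds for every pair $(u,\sigma)$ with $K<\infty$ if and only if
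\begin{equation}\label{condA}
\int^\infty\frac{dt}{\max(\phi(t),\psi(t))}<\infty
\end{equation}
and
\begin{equation}\label{condB}
\int^\infty\frac{F(\lambda)H(\lambda)^{p'-1}}{\lambda^{p'}}\,\frac{d\lambda}\lambda<\infty.
\end{equation}
\item Inequality \eqref{strong} holds for every pair $(u,\sigma)$ with $K<\infty$ if and only if \eqref{condA} and \eqref{condB} hold and
\begin{equation}\label{condC}
\int^\infty\frac{G(\lambda)H(\lambda)^{p-1}}{\lambda^{p}}\,\frac{d\lambda}\lambda<\infty.
\end{equation}
\end{enumerate}
In each case, when the conditions hold the operator norm is $\lesssim K$.
\end{theorem}

If the factors involving $H$ are deleted from \eqref{condB} and \eqref{condC}, what remains are the conditions $\bar\Phi\in B_{p'}$ and $\bar\Psi\in B_p$ of Conjecture~\ref{conj}. Taking $\Psi(t)=t^{p'}$ solves the problem with one bump.

\begin{corollary}\label{cor:one}
Given $0<\al<n$, $1<p=q<\infty$ and a $p$-bump $\Phi$, inequality \eqref{weak} holds for every pair with $K_1<\infty$ if and only if
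\[ \int_1^\infty\frac{dt}{\Phi(t)^{1/p}}<\infty. \]
In particular, for $\Phi(t)=t^p\log(e+t)^\beta$ this is so if and only if $\beta>p$, and for $\Phi(t)=t^p\log(e+t)^p\log\log(e^e+t)^\beta$ it is so if and only if $\beta>p$.
\end{corollary}

For separated log bumps the answer does not depend on $p$, $\al$ or $n$.

\begin{corollary}\label{cor:log}
Given $0<\al<n$ and $1<p=q<\infty$, let $\Phi$ and $\Psi$ be as in \eqref{logbumps}. Then $K<\infty$ implies \eqref{weak} if and only if $\delta_1\max(1,\delta_2)>1$, and it implies \eqref{strong} if and only if $\delta_1\delta_2>1$.
\end{corollary}

Thus both halves of Conjecture~\ref{conj} are false for every $p=q$ and every $\al$. In particular, the Sobolev inequality of \cite{BMOPR} cannot be recovered, for small $\delta$, from a weak type bound for $I_1$.

\begin{remark}
The sufficiency of $\delta_1\delta_2>1$ can also be obtained from Theorem~\ref{thm:perez} by interpolating Orlicz norms; what is new is that the condition is necessary. Theorem~\ref{thm:main} also decides the borderline cases. For example, let $\phi(t)=(1+t)^a\log(e+t)^c$ and $\psi(t)=(1+t)^b$, where $a<1<b$, $c\ge0$ and $\frac1{ap'}+\frac1{bp}=1$. Then $K<\infty$ implies \eqref{strong} exactly when $c>a$. We do not treat Young functions that are not $p$-bumps, although our positive results pass to any larger Young function, such as a power bump.
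\end{remark}

Our examples also settle the size of the mixed $A_p$-$A_\infty$ bounds. Let $M$ be the Hardy-Littlewood maximal operator, and put
\begin{gather*}
[u,\sigma]_{A_p^\al}=\sup_Q|Q|^{\frac\al n}\|u^{\frac1p}\|_{p,Q}\|\sigma^{\frac1{p'}}\|_{p',Q},\\
[w]_{A_\infty'}=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q)\,dx.
\end{gather*}
When $p<q$, the weak and strong type norms are at most the two weight constant multiplied by $[u]_{A'_\infty}^{1/p'}$ and by $[u]_{A'_\infty}^{1/p'}+[\sigma]_{A'_\infty}^{1/q}$, respectively \cite{CM1,CM2}. When $p=q$, the estimates for sparse operators of Lorist and Wagenaar \cite[Section 2.3]{LW}, which build on \cite{FH}, give the larger bounds
\begin{equation}\label{LW}
\begin{split}
\|I_\al(\,\cdot\,\sigma)\|_{L^p(\sigma)\to L^{p,\infty}(u)}&\lesssim[u,\sigma]_{A_p^\al}[u]_{A_\infty'},\\
\|I_\al(\,\cdot\,\sigma)\|_{L^p(\sigma)\to L^{p}(u)}&\lesssim[u,\sigma]_{A_p^\al}[u]_{A_\infty'}^{\frac1{p'}}[\sigma]_{A_\infty'}^{\frac1p}.
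\end{split}
\end{equation}
The first of these is the closest earlier result to the positive half of Corollary~\ref{cor:one}. It is remarked in \cite{LW} that no sharper weak type bound seems to be available. We prove that neither bound can be improved.

\begin{theorem}\label{thm:mixed}
Given $0<\al<n$, $1<p<\infty$ and positive integers $L_1,L_2$, there are weights with $[u,\sigma]_{A_p^\al}\lesssim1$, $[u]_{A'_\infty}\lesssim L_1$ and $[\sigma]_{A'_\infty}\lesssim L_2$ such that
\begin{align*}
\|I_\al(\,\cdot\,\sigma)\|_{L^p(\sigma)\to L^{p,\infty}(u)}&\gtrsim L_1^{\frac1{p'}}\min(L_1,L_2)^{\frac1p},\\
\|I_\al(\,\cdot\,\sigma)\|_{L^p(\sigma)\to L^{p}(u)}&\gtrsim L_1^{\frac1{p'}}L_2^{\frac1p}.
\end{align*}
The constants do not depend on $L_1$ and $L_2$.
\end{theorem}

We close with two consequences for maximal operators. Let
\[ M_{\al,\Theta}f(x)=\sup_{Q\ni x}|Q|^{\frac\al n}\|f\|_{\Theta,Q}, \]
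and write $M_\al$ when $\Theta(t)=t$. For $p<q$, the two weight bounds for $I_\al$ are equivalent to bounds for $M_\al$ \cite[Theorem 1.1]{CM2}. The first part of the next result confirms \cite[Conjecture 1.2]{CM2}, which predicted that this fails for $p=q$. The second part strengthens the counterexample of Carro, P\'erez, Soria and Soria \cite{CPSS}, who had $M_\al u$ on the right-hand side. It closes off the approach through an endpoint inequality suggested in \cite[Remark 1.10]{CM1}.

\begin{corollary}\label{cor:max}
Let $0<\al<n$ and $1<p<\infty$.
\begin{enumerate}
\item There is a pair $(u,\sigma)$ for which $M_\al(\,\cdot\,\sigma):L^p(\sigma)\to L^p(u)$ and $M_\al(\,\cdot\,u):L^{p'}(u)\to L^{p'}(\sigma)$ are bounded, but \eqref{weak} fails with $q=p$.
\item If $\Theta(t)=t\log(e+t)^\epsilon$, $0<\epsilon\le1$, there is a weight $u$ for which no constant $C$ satisfies
$\|I_\al f\|_{L^{1,\infty}(u)}\le C\int_{\R^n}|f|\,M_{\al,\Theta}u\,dx$ for all $f$.
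\end{enumerate}
\end{corollary}

\subsection*{Organization}
Section~\ref{sec:prelim} contains the reduction to dyadic testing conditions and the facts we need about bumps. In Section~\ref{sec:suff} we prove that the conditions in Theorem~\ref{thm:main} are sufficient. In Section~\ref{sec:nec} we construct the examples, and use them to prove necessity, Theorem~\ref{thm:mixed} and the corollaries.

Weights are non-negative and locally integrable, and $w(E)=\int_Ew\,dx$. Cubes are half open with sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$. The constants implicit in $\lesssim$ and $\simeq$ may depend on $n$, $\al$, $p$, the Young functions and their profiles, but never on the weights.

\section{Sparse operators and Orlicz bumps}\label{sec:prelim}

A subset $\Sp$ of a dyadic grid $\D$ is \emph{sparse} if, for each $Q\in\Sp$, the cubes of $\Sp$ strictly contained in $Q$ cover at most half of $Q$. Put
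\[ I_\al^\Sp f=\sum_{Q\in\Sp}|Q|^{\frac\al n-1}\int_Qf\,dy\cdot\chi_Q,\qquad \Sp(R)=\{Q\in\Sp:Q\subseteq R\}, \]
and define the testing constant
\[ T_p^\Sp(u,\sigma)=\sup_{R\in\D}u(R)^{-1/p'}\big\|I_\al^{\Sp(R)}u\big\|_{L^{p'}(\sigma)}. \]
We use two known results. The first is \cite[Propositions 2.2 and 2.3]{CM1}. The second is due to Lacey, Sawyer and Uriarte-Tuero \cite{LSU}; see \cite[Proposition 2.4]{CM1}.

\begin{prop}\label{prop:sparse}
There are dyadic grids $\D^1,\dots,\D^{2^n}$ such that for every bounded $f\ge0$ of compact support there exist sparse families $\Sp^i\subset\D^i$ with $I_\al f\lesssim\sum_iI_\al^{\Sp^i}f$.
\end{prop}

\begin{prop}\label{prop:lsu}
For $1<p<\infty$, every sparse family $\Sp$ and all weights $u,\sigma$,
\begin{align*}
\|I_\al^\Sp(\,\cdot\,\sigma)\|_{L^p(\sigma)\to L^{p,\infty}(u)}&\simeq T_p^\Sp(u,\sigma),\\
\|I_\al^\Sp(\,\cdot\,\sigma)\|_{L^p(\sigma)\to L^{p}(u)}&\simeq T_p^\Sp(u,\sigma)+T_{p'}^\Sp(\sigma,u).
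\end{align*}
\end{prop}

Iterating the doubling condition shows that for each profile $\phi$ there is $D\ge1$ with
\begin{equation}\label{growth}
\phi(\lambda t)\lesssim\lambda^D\phi(t),\qquad\lambda\ge1,\ t\ge0.
\end{equation}
The next lemma gives the lower and upper estimates for Orlicz norms that we need.

\begin{lemma}\label{lem:orlicz}
Let $1\le r<\infty$, let $\Theta$ be an $r$-bump with profile $\vartheta$, and let $w$ be a weight.
\begin{enumerate}
\item If $k\ge0$, $E\subseteq Q$ and $|E|\le2^{-k}|Q|$, then
\[ w(E)\lesssim\vartheta(k)^{-r}|Q|\,\|w^{\frac1r}\|_{\Theta,Q}^r. \]
In particular, $\|w^{1/r}\|_{r,Q}\lesssim\|w^{1/r}\|_{\Theta,Q}$.
\item For every $s>0$,
\[ \|w^{\frac1r}\|_{\Theta,Q}^r\lesssim s+\frac1{|Q|}\int_Qw\,\vartheta\big(\log^+(w/s)\big)^r\,dx. \]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we may assume that $\|w^{1/r}\|_{\Theta,Q}=1$, so that $\int_Q\Theta(w^{1/r})\,dx\le|Q|$. Where $w>2^{k/2}$ we have $w\lesssim\vartheta(k)^{-r}\Theta(w^{1/r})$, by \eqref{growth}. Hence
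\[ w(E)\lesssim2^{k/2}|E|+\vartheta(k)^{-r}|Q|\lesssim\vartheta(k)^{-r}|Q|, \]
since $\vartheta$ grows at most polynomially.

For (2), call the right-hand side $\lambda^r$. Since $\lambda^r\ge s$,
\[ \Theta(w^{1/r}/\lambda)\le\Theta(1)+C\lambda^{-r}w\,\vartheta\big(\log^+(w/s)\big)^r. \]
The average of this over $Q$ is bounded by a constant, and (2) follows by convexity.
\end{proof}

We now discretize the conditions in Theorem~\ref{thm:main}. Fix $j_0$ with $2^{j_0}\ge\max(\phi(1),\psi(1))$. The index $j$ will always be an integer with $j\ge j_0$. Let $F_j$ be the least positive integer $k$ with $\phi(k)>2^j$, and let $F_j=\infty$ if there is none. Define $G_j$ in the same way from $\psi$, and let $H_j=\min(F_j,G_j)$. Then $F_j\ge2$ and $F_j-1\le F(2^j)\le F_j$, and likewise for $G_j$. Also, by Fubini's theorem,
\[ \int_0^\infty\frac{dt}{\max(\phi(t),\psi(t))}=\int_1^\infty H(\lambda)\,\frac{d\lambda}{\lambda^2}. \]
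As $F$ and $H$ are monotone, \eqref{condA} and \eqref{condB} are therefore equivalent, respectively, to the finiteness of
\[ \A=\sum_j2^{-j}H_j\qquad\text{and}\qquad\B=\Big(\sum_j2^{-jp'}F_jH_j^{p'-1}\Big)^{1/p'}. \]

By the doubling condition there is a constant $C_1\ge\psi(1)$ such that
\begin{equation}\label{FG}
2^j<\phi(F_j)\le C_12^j,\qquad2^j<\psi(G_j)\le C_12^j,
\end{equation}
provided that $F_j$, respectively $G_j$, is finite. In particular $G_j\to\infty$. If $i\le j$ and $G_j<\infty$, then \eqref{growth} and \eqref{FG} give $2^{j-i}\lesssim(G_j/G_i)^D$. Comparing each term with the last one, we get
\begin{equation}\label{lacunary}
\sum_{j\,:\,G_j\le d}\Big(\frac{G_j}d\Big)^{p-1}\lesssim1,\qquad 1\le d<\infty.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}: sufficiency}\label{sec:suff}

The positive results all come from one testing estimate.

\begin{theorem}\label{thm:test}
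Let $\Phi$ and $\Psi$ be as in Theorem~\ref{thm:main}, and suppose that $\A$, $\B$ and $K$ are finite. Then for every sparse family $\Sp$,
\[ T_p^\Sp(u,\sigma)\lesssim K(\A+\B). \]
\end{theorem}

Interchanging $(u,p,\Phi)$ with $(\sigma,p',\Psi)$ preserves $K$ and \eqref{condA}, and it turns \eqref{condB} into \eqref{condC}. So Theorem~\ref{thm:test}, Propositions~\ref{prop:sparse} and~\ref{prop:lsu}, and monotone convergence give the sufficiency in both parts of Theorem~\ref{thm:main}.

As in \cite{CM1}, we sort the cubes by the size of their $A_p$ product. The idea that a bump then yields a Carleson condition on each class is familiar from \cite{CRV,La,Le}. Adding the resulting estimates for the separate classes does not give the sharp condition \eqref{condB}. To reach it we will also record how far each cube lies below its principal cube.

Fix $R\in\D$ and $f\ge0$ with $\|f\|_{L^p(\sigma)}=1$. By monotone convergence we may assume that $\Sp$ is finite and that $\Sp=\Sp(R)$. We may also discard the cubes with $u(Q)\sigma(Q)=0$. For $Q\in\Sp$ let
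\begin{gather*}
f_Q=\frac1{\sigma(Q)}\int_Qf\sigma\,dx,\qquad m(Q)=u(Q)^{\frac1{p'}}\sigma(Q)^{\frac1p},\\
a_Q=K^{-1}|Q|^{\frac\al n-1}u(Q)^{\frac1p}\sigma(Q)^{\frac1{p'}}.
\end{gather*}
Then $\int(I_\al^\Sp u)f\sigma\,dx=K\sum_Qa_Qm(Q)f_Q$. By duality it is enough to prove that
\begin{equation}\label{goal}
\sum_{Q\in\Sp}a_Qm(Q)f_Q\lesssim(\A+\B)\,u(R)^{1/p'}.
\end{equation}

Let $N(x)$ be the number of cubes of $\Sp$ that contain $x$, and let $\nu(Q)$ be the number that strictly contain $Q$. The \emph{depth} of a point $x\in Q$ is
\[ d_Q(x)=N(x)-\nu(Q)=\#\{Q'\in\Sp:x\in Q'\subseteq Q\}. \]
By sparseness and induction,
\begin{equation}\label{decay}
|\{x\in Q:d_Q(x)>k\}|\le2^{-k}|Q|,\qquad k=0,1,2,\dots.
\end{equation}
Let $C_0$ be a large constant, to be fixed in the next proof. Let $j(Q)$ be the least $j\ge j_0$ with $2^ja_Q\ge C_0$, and let $\Sp_j=\{Q\in\Sp:j(Q)=j\}$. For $Q\in\Sp_j$ define
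\[ E_Q^u=\{x\in Q:d_Q(x)\le F_j\},\qquad E_Q^\sigma=\{x\in Q:d_Q(x)\le G_j\}. \]
Note that every $F_j$ is finite, because $\B<\infty$.

We need three lemmas. The first is the only place where the bump conditions are used.

\begin{lemma}\label{lem:depth}
If $Q\in\Sp_j$, then $a_Q\lesssim2^{-j}$, $u(Q)\le2u(E_Q^u)$ and $\sigma(Q)\le2\sigma(E_Q^\sigma)$. Moreover,
\begin{equation}\label{carleson}
\sum_{Q\in\Sp_j}u(Q)\le2F_j\,u(R).
\end{equation}
\end{lemma}

\begin{proof}
If $j>j_0$, then $a_Q<2C_02^{-j}$ by minimality. If $j=j_0$, we use that $a_Q\lesssim1$, which follows from Lemma~\ref{lem:orlicz}(1).

The definition of $K_1$ gives $|Q|\,\|u^{1/p}\|^p_{\Phi,Q}\le a_Q^{-p}u(Q)$. So by \eqref{decay}, Lemma~\ref{lem:orlicz}(1) and \eqref{FG},
\[ u(Q\setminus E_Q^u)\le C\big(a_Q\phi(F_j)\big)^{-p}u(Q)\le CC_0^{-p}u(Q). \]
In the same way, $\sigma(Q\setminus E_Q^\sigma)\le CC_0^{-p'}\sigma(Q)$; this is trivial if $G_j=\infty$. Fix $C_0$ so that both factors are at most $1/2$.

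Finally, the cubes that contain a point $x$ have distinct values of $d_Q(x)$. Hence $x$ lies in at most $F_j$ of the sets $E_Q^u$, $Q\in\Sp_j$, and \eqref{carleson} follows.
\end{proof}

\begin{lemma}\label{lem:below}
For every $J\in\Sp_j$,
\[ \sum_{Q\in\Sp_j,\ Q\subseteq J}m(Q)\lesssim H_j\,m(J). \]
\end{lemma}

\begin{proof}
Let $\mathcal G_0=\{J\}$, and let $\mathcal G_{k+1}$ consist of the maximal cubes of $\Sp_j$ strictly contained in a cube of $\mathcal G_k$. Suppose that $H_j=F_j$. Each cube of $\mathcal G_{k+F_j}$ lies in $Q\setminus E_Q^u$ for some $Q\in\mathcal G_k$. By Lemma~\ref{lem:depth}, $\sum_{Q\in\mathcal G_k}u(Q)\le2^{-\lfloor k/F_j\rfloor}u(J)$. The cubes of $\mathcal G_k$ are disjoint, so H\"older's inequality gives
\[ \sum_{Q\in\mathcal G_k}m(Q)\le2^{-\lfloor k/F_j\rfloor/p'}m(J). \]
Now sum in $k$. If $H_j=G_j$, use $\sigma$ and $E_Q^\sigma$ instead.
\end{proof}

Next we introduce the usual family $\Ps$ of principal cubes. It contains the maximal cubes of $\Sp$ and, with each $P\in\Ps$, the maximal cubes $Q\in\Sp$ such that $Q\subsetneq P$ and $f_Q>2f_P$. These cubes $Q$ carry at most half of $\sigma(P)$. Since the dyadic maximal operator with respect to $\sigma$ is bounded on $L^p(\sigma)$, it follows that
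\begin{equation}\label{principal}
\sum_{P\in\Ps}f_P^p\,\sigma(P)\lesssim1.
\end{equation}
Let $\pi(Q)$ be the smallest principal cube containing $Q$; then $f_Q\le2f_{\pi(Q)}$. The distance from $Q$ to its principal cube is
\[ \kappa(Q)=\nu(Q)-\nu(\pi(Q)), \]
and we have
\begin{equation}\label{add}
d_{\pi(Q)}(x)=\kappa(Q)+d_Q(x),\qquad x\in Q.
\end{equation}

\begin{lemma}\label{lem:pack}
Let $\M\subseteq\Sp_j$, and suppose that distinct cubes of $\M$ with the same principal cube are disjoint. Then
\[ \sum_{J\in\M}\min(\kappa(J),F_j)\,u(J)\le4F_j\,u(R). \]
\end{lemma}

\begin{proof}
Fix $x$. To each $J\in\M$ with $x\in E_J^u$ associate the set $Z_J$ of integers $i$ with
\[ \nu(J)-\min(\kappa(J),F_j)<i\le\nu(J). \]
These sets are disjoint. Indeed, if $J'\subsetneq J$ are two such cubes, then $\pi(J')\ne\pi(J)$, and so $\pi(J')\subsetneq J$. Hence every element of $Z_{J'}$ exceeds $\nu(\pi(J'))>\nu(J)$.

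Since $1\le N(x)-\nu(J)\le F_j$, every $Z_J$ lies in the interval $(N(x)-2F_j,N(x))$. Therefore
\[ \sum_{J\in\M}\min(\kappa(J),F_j)\chi_{E_J^u}(x)\le2F_j. \]
Integrate over $R$ with respect to $u$ and apply Lemma~\ref{lem:depth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Divide each $\Sp_j$ into four classes:
\begin{align*}
\Sp_j^1&:\ \kappa(Q)\ge F_j,&\Sp_j^2&:\ \kappa(Q)<F_j\le G_j,\\
\Sp_j^3&:\ \kappa(Q)<G_j<F_j,&\Sp_j^4&:\ G_j\le\kappa(Q)<F_j.
\end{align*}
By Lemma~\ref{lem:depth}, the left-hand side of \eqref{goal} is at most a constant times $\Lambda_1+\dots+\Lambda_4$, where
\[ \Lambda_i=\sum_j2^{-j}\sum_{Q\in\Sp_j^i}m(Q)f_{\pi(Q)}. \]
For $i=1,4$, let $\M_j^i$ be the union over $P\in\Ps$ of the maximal cubes of $\{Q\in\Sp_j^i:\pi(Q)=P\}$. Lemma~\ref{lem:pack} applies to $\M_j^i$, and Lemma~\ref{lem:below} gives
\begin{equation}\label{tops}
\Lambda_i\lesssim\sum_j2^{-j}H_j\sum_{J\in\M_j^i}m(J)f_{\pi(J)},\qquad i=1,4.
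\end{equation}

\smallskip
\emph{Estimate of $\Lambda_1$.} By Lemma~\ref{lem:pack}, $\sum_{J\in\M_j^1}u(J)\le4u(R)$. The cubes of $\M_j^1$ with a given principal cube are disjoint. So by H\"older's inequality and \eqref{principal},
\[ \sum_{J\in\M_j^1}m(J)f_{\pi(J)}\le\big(4u(R)\big)^{\frac1{p'}}\Big(\sum_{P\in\Ps}f_P^p\sigma(P)\Big)^{\frac1p}\lesssim u(R)^{\frac1{p'}}. \]
Hence $\Lambda_1\lesssim\A\,u(R)^{1/p'}$.

\smallskip
\emph{Estimate of $\Lambda_2$.} Cubes with the same values of $\pi$ and $\kappa$ are disjoint, and $\kappa$ takes at most $F_j$ values on $\Sp_j^2$. By H\"older's inequality, \eqref{carleson} and \eqref{principal},
\[ \sum_{Q\in\Sp_j^2}m(Q)f_{\pi(Q)}\le\big(2F_ju(R)\big)^{\frac1{p'}}\Big(F_j\sum_{P\in\Ps}f_P^p\sigma(P)\Big)^{\frac1p}\lesssim F_j\,u(R)^{\frac1{p'}}. \]
If $\Sp_j^2$ is not empty then $F_j=H_j$, so $\Lambda_2\lesssim\A\,u(R)^{1/p'}$.

\smallskip
\emph{Estimate of $\Lambda_3$.} Only indices with $H_j=G_j$ occur. We apply H\"older's inequality in $j$ and $Q$ together, using $p'/p=p'-1$:
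\[ \Lambda_3\le\Big(\sum_j2^{-jp'}H_j^{p'-1}\sum_{Q\in\Sp_j^3}u(Q)\Big)^{\frac1{p'}}\Big(\sum_{P\in\Ps}f_P^p\sum_j\sum_{\substack{Q\in\Sp_j^3\\\pi(Q)=P}}\frac{\sigma(Q)}{G_j}\Big)^{\frac1p}. \]
The first factor is $\lesssim\B\,u(R)^{1/p'}$ by \eqref{carleson}. For the second, fix $P$ and $x\in P$. If $Q\in\Sp_j^3$, $\pi(Q)=P$ and $x\in E_Q^\sigma$, then $d_P(x)\le2G_j$ by \eqref{add}. There are at most $d_P(x)$ such cubes in all. Therefore
\[ \sum_j\sum_{\substack{Q\in\Sp_j^3\\\pi(Q)=P}}\frac{\chi_{E_Q^\sigma}(x)}{G_j}\le d_P(x)\cdot\frac2{d_P(x)}=2. \]
Integrating with respect to $\sigma$ and using Lemma~\ref{lem:depth}, we see that the inner double sum in the second factor is at most $4\sigma(P)$. By \eqref{principal}, $\Lambda_3\lesssim\B\,u(R)^{1/p'}$.

\smallskip
\emph{Estimate of $\Lambda_4$.} Again $H_j=G_j$. For $J\in\M_j^4$ write
\[ m(J)=\Big(\frac{\kappa(J)}{G_j}u(J)\Big)^{\frac1{p'}}\Big(\Big(\frac{G_j}{\kappa(J)}\Big)^{p-1}\sigma(J)\Big)^{\frac1p}. \]
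By \eqref{tops} and H\"older's inequality, $\Lambda_4\lesssim X^{1/p'}Y^{1/p}$, where
\begin{align*}
X&=\sum_j2^{-jp'}H_j^{p'-1}\sum_{J\in\M_j^4}\kappa(J)u(J),\\
Y&=\sum_{P\in\Ps}f_P^p\sum_j\sum_{\substack{J\in\M_j^4\\\pi(J)=P}}\Big(\frac{G_j}{\kappa(J)}\Big)^{p-1}\sigma(J).
\end{align*}
Since $\kappa(J)<F_j$, Lemma~\ref{lem:pack} gives $X\le4\B^{p'}u(R)$.

To bound $Y$, fix $P$ and $x\in P$. For each $j$ there is at most one $J\in\M_j^4$ with $\pi(J)=P$ and $x\in E_J^\sigma$. For that cube, \eqref{add} gives
\[ G_j\le\kappa(J)\le d_P(x)\le\kappa(J)+G_j\le2\kappa(J). \]
So by \eqref{lacunary},
\[ \sum_j\sum_{\substack{J\in\M_j^4\\\pi(J)=P}}\Big(\frac{G_j}{\kappa(J)}\Big)^{p-1}\chi_{E_J^\sigma}(x)\le\sum_{j\,:\,G_j\le d_P(x)}\Big(\frac{2G_j}{d_P(x)}\Big)^{p-1}\lesssim1. \]
Integrating with respect to $\sigma$, and using Lemma~\ref{lem:depth} and \eqref{principal}, we get $Y\lesssim1$. Thus $\Lambda_4\lesssim\B\,u(R)^{1/p'}$, and \eqref{goal} is proved.
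\end{proof}

\section{Cantor weights and sharpness}\label{sec:nec}

Cantor sets with prescribed side lengths are a classical source of examples in potential theory; see \cite[Chapter 5]{AH}. We put both weights on the same set, of dimension close to $n-\al$. On such a set the $A_p^\al$ product can stay nearly extremal over many generations while both weights concentrate. This is impossible when $\al=0$.

Let $\rho=2^{n/(n-\al)}>2$ and $\eta=n\log(\rho/2)>0$. The construction depends on a profile $\omega$ and on two non-decreasing sequences of positive integers, $(g_k)_{k\ge1}$ and $(h_k)_{k\ge1}$. Constants may depend on $\omega$, but not on the two sequences. Let $U_{-1}=S_{-1}=0$, $U_0=S_0=1$, and
\[ U_k=e^{\eta/g_k}U_{k-1},\qquad S_k=e^{\eta/h_k}S_{k-1},\qquad k\ge1. \]
Define $\ell_k$, $k\ge0$, by
\begin{equation}\label{lengths}
\ell_k^{n-\al}=2^{nk}U_k^{\frac1p}S_k^{\frac1{p'}}\omega(k).
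\end{equation}
Then $\rho\le\ell_k/\ell_{k-1}\le C$.

Given a cube of side $\ell_k$, $k\ge1$, bisect its sides, and in each of the resulting $2^n$ cubes place a concentric cube of side $\ell_{k-1}$. Call these its children. Choose cubes $Q_0\subset Q_1\subset\cdots$ such that $\ell(Q_k)=\ell_k$ and $Q_{k-1}$ is a child of $Q_k$. Let $\K_k$ consist of all cubes of side $\ell_k$ obtained from some $Q_N$, $N\ge k$, by repeatedly taking children. These cubes are disjoint. Let $\Omega_k$ be their union, let $\Omega_k=\varnothing$ for $k<0$, and let $\Delta_k=\Omega_k\setminus\Omega_{k-1}$. Because $\rho>2$, there is $c>0$ such that
\begin{equation}\label{gap}
\operatorname{dist}(\Omega_{k-1},\R^n\setminus\Omega_k)\ge c\,\ell_k,\qquad k\ge1.
\end{equation}
In particular, the sets $\Delta_k$, $k\ge0$, partition $\R^n$. Also $|Q\cap\Delta_k|\simeq\ell_k^n$ for $Q\in\K_k$.

Let $u$ and $\sigma$ be the positive weights that are constant on each $\Delta_k$ and satisfy
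\[ u(Q\cap\Delta_k)=2^{nk}(U_k-U_{k-1}),\qquad\sigma(Q\cap\Delta_k)=2^{nk}(S_k-S_{k-1}) \]
for $Q\in\K_k$. By induction, $u(Q)=2^{nk}U_k$ and $\sigma(Q)=2^{nk}S_k$ for these cubes. Denote the corresponding averages by
\[ u_k=2^{nk}U_k\ell_k^{-n},\qquad\sigma_k=2^{nk}S_k\ell_k^{-n}. \]
By \eqref{lengths},
\begin{equation}\label{product}
\ell_k^\al\,u_k^{\frac1p}\sigma_k^{\frac1{p'}}=\frac1{\omega(k)}.
\end{equation}
Since $2^ne^\eta\rho^{-n}=1$, we have for $k\ge1$ that
\begin{equation}\label{density}
\sigma_k\le\sigma_{k-1}\le C\sigma_k,\qquad\sigma\simeq\sigma_k/h_k\ \text{ on }\Delta_k,
\end{equation}
while $\sigma=\sigma_0$ on $\Delta_0$. The same holds for $u$, with $g_k$ in place of $h_k$.

Two lemmas describe these weights. The first bounds their Orlicz norms on arbitrary cubes. The \emph{scale} of a cube $Q$ is the least $k\ge1$ with $\ell(Q)\le\ell_k$.

\begin{lemma}\label{lem:upper}
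Let $1\le r<\infty$ and let $\Theta$ be an $r$-bump with profile $\vartheta$. If $Q$ has scale $k$, then
\[ \|u^{\frac1r}\|_{\Theta,Q}\lesssim u_k^{\frac1r}\vartheta(\min(k,g_k)),\qquad\|\sigma^{\frac1r}\|_{\Theta,Q}\lesssim\sigma_k^{\frac1r}\vartheta(\min(k,h_k)). \]
The averages of $u$ and $\sigma$ over $Q$ are $\lesssim u_k$ and $\lesssim\sigma_k$. Consequently,
\begin{equation}\label{Kbound}
K\lesssim\sup_{k\ge1}\frac{\phi(\min(k,g_k))+\psi(\min(k,h_k))}{\omega(k)}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $\sigma$. If $k=1$ there is nothing to prove, because $\sigma\lesssim\sigma_1$ everywhere. Let $k\ge2$, so that $|Q|\simeq\ell_k^n$. The cube $Q$ meets at most $3^n$ cubes of $\K_k$. Since $(h_k)$ is non-decreasing, for $0\le m\le k$ we get
\begin{equation}\label{tail}
\sigma(Q\cap\Omega_{k-m})\le3^n2^{nk}S_{k-m}\lesssim e^{-\eta m/h_k}\sigma_k|Q|.
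\end{equation}
By \eqref{density}, $\sigma\lesssim\sigma_k$ outside $\Omega_k$. This and the case $m=0$ of \eqref{tail} give $\sigma(Q)\lesssim\sigma_k|Q|$.

Let $h=\min(k,h_k)$. Divide $Q\cap\Omega_k$ into the sets
\[ V_i=Q\cap\big(\Omega_{k-ih}\setminus\Omega_{k-(i+1)h}\big),\qquad0\le i\le k/h. \]
We have $\sigma(V_i)\lesssim e^{-\eta i}\sigma_k|Q|$. If $h=h_k$ this is \eqref{tail}, and if $h=k$ it holds because $i\le1$. On $V_i$ we have $\log^+(\sigma/\sigma_k)\lesssim(i+1)h$ by \eqref{density}. Lemma~\ref{lem:orlicz}(2) with $s=\sigma_k$, together with \eqref{growth}, now gives
\[ \|\sigma^{\frac1r}\|_{\Theta,Q}^r\lesssim\sigma_k+\sigma_k\sum_{i\ge0}e^{-\eta i}(i+1)^{Dr}\vartheta(h)^r\lesssim\sigma_k\vartheta(h)^r. \]
Finally, \eqref{Kbound} follows from these bounds and \eqref{product}.
\end{proof}

The second lemma bounds the operator from below. Let $W$ denote the norm of $I_\al(\,\cdot\,\sigma):L^p(\sigma)\to L^{p,\infty}(u)$.

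\begin{lemma}\label{lem:lower}
If $0\le k<N$ and $x\in Q_N\cap\Omega_k$, then
\begin{equation}\label{pointwise}
I_\al(u\chi_{Q_N})(x)\gtrsim\sum_{i=k+1}^N\frac1{\omega(i)}\Big(\frac{U_i}{S_i}\Big)^{\frac1{p'}}.
\end{equation}
Moreover, for every $N\ge1$,
\begin{equation}\label{lower}
W^{p'}\gtrsim\frac1{U_N}\sum_{k=0}^{N-1}(S_k-S_{k-1})\bigg(\sum_{i=k+1}^N\frac1{\omega(i)}\Big(\frac{U_i}{S_i}\Big)^{\frac1{p'}}\bigg)^{p'}.
\end{equation}
\end{lemma}

\begin{proof}
For $k\le i\le N$ let $J_i\in\K_i$ be the cube containing $x$. The sets $J_i\setminus J_{i-1}$ are disjoint subsets of $Q_N$. They satisfy $u(J_i\setminus J_{i-1})\ge\frac122^{ni}U_i$, and $|x-y|\le\sqrt n\,\ell_i$ on them. Thus $I_\al(u\chi_{Q_N})(x)\gtrsim\sum_{i=k+1}^N2^{ni}U_i\ell_i^{\al-n}$, which is \eqref{pointwise} by \eqref{lengths}.

For $f\ge0$, Fubini's theorem and Kolmogorov's inequality give
\[ \int_{\R^n}I_\al(u\chi_{Q_N})f\sigma\,dx=\int_{Q_N}I_\al(f\sigma)u\,dx\le p'W\|f\|_{L^p(\sigma)}u(Q_N)^{\frac1{p'}}. \]
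Hence $\int I_\al(u\chi_{Q_N})^{p'}\sigma\,dx\lesssim W^{p'}2^{nN}U_N$. Since $\sigma(Q_N\cap\Delta_k)=2^{nN}(S_k-S_{k-1})$, inequality \eqref{lower} follows from \eqref{pointwise}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: necessity]
Suppose that \eqref{weak} holds for every pair with $K<\infty$.

To prove \eqref{condA}, take $g_k=h_k=k^2$ and $\omega=\max(\phi,\psi)$. Then $U_k=S_k\simeq1$ for $k\ge0$, and $K<\infty$ by \eqref{Kbound}. So $W<\infty$. The term $k=0$ of \eqref{lower} gives $\sum_{i=1}^N1/\omega(i)\lesssim W$ for every $N$, and \eqref{condA} follows.

To prove \eqref{condB}, take $g_k=k^2$ and $\omega=\phi$. Let $h_k$ be the largest integer $h\in[1,k]$ with $\psi(h)\le C_1\phi(k)$, where $C_1$ is the constant in \eqref{FG}. Such an integer exists because $C_1\ge\psi(1)$, and the sequence $(h_k)$ is non-decreasing. Again $U_k\simeq1$, and $K<\infty$ by \eqref{Kbound}, so $W<\infty$.

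For $k\ge1$ we have $S_k-S_{k-1}\simeq S_k/h_k$. If $k<i\le k+h_k$, then $S_i\le e^\eta S_k$ and $\phi(i)\le\phi(2k)\lesssim\phi(k)$. Keep only these values of $i$ in \eqref{lower} and let $N\to\infty$. This gives
\begin{equation}\label{series}
\sum_{k\ge1}\frac{h_k^{p'-1}}{\phi(k)^{p'}}\lesssim W^{p'}<\infty.
\end{equation}
In particular $\phi$ is unbounded, so every $F_j$ is finite.

Let $F_j\le k<2F_j$. By \eqref{FG}, $2^j<\phi(k)\lesssim2^j$; hence each $k$ arises from a bounded number of indices $j$. Further, $H_j\le k$ and
\[ \psi(H_j)\le C_12^j\le C_1\phi(k). \]
Here the first inequality follows from \eqref{FG} if $G_j<\infty$, and from the definition of $G_j$ otherwise. Therefore $h_k\ge H_j$, and
\[ \B^{p'}=\sum_j2^{-jp'}F_jH_j^{p'-1}\lesssim\sum_j\sum_{F_j\le k<2F_j}\frac{h_k^{p'-1}}{\phi(k)^{p'}}<\infty \]
by \eqref{series}. This proves \eqref{condB}, and with it part (1).

Now suppose that \eqref{strong} holds for every pair with $K<\infty$. Then so does \eqref{weak}. By duality, so does the weak type inequality for $I_\al(\,\cdot\,u)$ from $L^{p'}(u)$ to $L^{p',\infty}(\sigma)$. Applying part (1) to each of them gives \eqref{condA}, \eqref{condB} and \eqref{condC}.
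\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Take $\Psi(t)=t^{p'}$ and $\psi=1$. Then $K\simeq K_1$ by Lemma~\ref{lem:orlicz}(1), and $H_j=F_j$. Thus $\B$ is the $\ell^{p'}$ norm of the sequence $(2^{-j}F_j)$ and $\A$ is its $\ell^1$ norm, so \eqref{condA} implies \eqref{condB}. Condition \eqref{condA} reads $\int^\infty dt/\phi(t)<\infty$. The substitution $t=\log s$ turns this into the stated condition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
The profiles are $(1+t)^a$ and $(1+t)^b$, where $a=(p-1+\delta_1)/p$ and $b=(p'-1+\delta_2)/p'$. For large $\lambda$ we have $F(\lambda)\simeq\lambda^{1/a}$ and $G(\lambda)\simeq\lambda^{1/b}$. So \eqref{condB} and \eqref{condC} become
\[ \frac1{ap'}+\frac1{p\max(a,b)}<1,\qquad\frac1{bp}+\frac1{p'\max(a,b)}<1. \]
Either one forces $\max(a,b)>1$, which is \eqref{condA}. The first holds if and only if $a>1$ or $\frac1{ap'}+\frac1{bp}<1$. Both hold if and only if $\frac1{ap'}+\frac1{bp}<1$. Now $a>1$ means that $\delta_1>1$. Also
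\[ \frac1{ap'}+\frac1{bp}=\frac{p-1}{p-1+\delta_1}+\frac{p'-1}{p'-1+\delta_2}, \]
and this is less than $1$ exactly when $\delta_1\delta_2>(p-1)(p'-1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Take $\omega=1$, $g_k=L_1$ and $h_k=L_2$. By Lemma~\ref{lem:upper} and \eqref{product}, $[u,\sigma]_{A_p^\al}\lesssim1$.

We claim that $M\sigma\lesssim L_2\sigma$, which implies that $[\sigma]_{A_\infty'}\lesssim L_2$. Let $x\in\Delta_k$, and let $Q$ be a cube containing $x$. By \eqref{density} it is enough to show that the average of $\sigma$ over $Q$ is $\lesssim\sigma_k$. This is clear if $k\le1$. If $k\ge2$ and $\operatorname{diam}Q<c\,\ell_{k-1}$, then $Q$ misses $\Omega_{k-2}$ by \eqref{gap}, so $\sigma\lesssim\sigma_k$ on $Q$. Otherwise the scale of $Q$ is at least $k-C$, and we apply Lemma~\ref{lem:upper} and \eqref{density}. In the same way, $[u]_{A'_\infty}\lesssim L_1$.

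If $L_1\le L_2$, take $N=L_1$ in \eqref{lower}. Then $U_i\simeq S_i\simeq1$ for $0\le i\le N$, and the term $k=0$ gives $W\gtrsim L_1$.

If $L_2\le L_1$, take $N=2L_1$, so that $U_i\simeq1$ for $0\le i\le N$. Keep the terms with $1\le k\le L_1$ and $k<i\le k+L_2$. For these we have $S_i\simeq S_k$ and $S_k-S_{k-1}\simeq S_k/L_2$. Hence $W^{p'}\gtrsim L_1L_2^{p'-1}$.

This proves the weak type bound, and also the strong type bound when $L_2\le L_1$. The construction is unchanged if we interchange $(u,p,g_k)$ with $(\sigma,p',h_k)$. So when $L_1\le L_2$, the norm of $I_\al(\,\cdot\,u):L^{p'}(u)\to L^{p',\infty}(\sigma)$ is $\gtrsim L_2^{1/p}L_1^{1/p'}$. The strong type bound follows by duality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Take $g_k=h_k=k^2$ and $\omega(t)=1+t$. Then $u=\sigma$, and $U_k=S_k\simeq1$ for $k\ge0$.

Let $\Phi$ and $\Psi$ be the log bumps \eqref{logbumps} with $\delta_1=\delta_2=1$. Both have profile $1+t$, so $K<\infty$ by \eqref{Kbound}. P\'erez \cite{P} proved that $K_2<\infty$ and $\bar\Psi\in B_p$ imply that $M_\al(\,\cdot\,\sigma):L^p(\sigma)\to L^p(u)$ is bounded; see also \cite[Section 3]{CM2}. By symmetry, $K_1<\infty$ and $\bar\Phi\in B_{p'}$ give the other maximal inequality. On the other hand, \eqref{lower} gives $W\gtrsim\log N$ for every $N$. This proves (1).

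For (2), note that $\Theta$ is a $1$-bump with profile $(1+t)^\epsilon\le\omega(t)$. By Lemma~\ref{lem:upper} and \eqref{product}, $M_{\al,\Theta}u$ is bounded. Let $f=u\chi_{Q_N}$. Then $\int fM_{\al,\Theta}u\,dx\lesssim2^{nN}$. By \eqref{pointwise}, $I_\al f\gtrsim\log N$ on $Q_N\cap\Omega_0$, and this set has $u$-measure $2^{nN}$. Letting $N\to\infty$ completes the proof.
\end{proof}

\end{document}
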